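\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\Syl}{Syl}

\title{Short Proofs for Sandpile Groups of Cayley Graphs of $\F_2^r$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \textbf{sandpile group} of a connected graph is the torsion subgroup of the cokernel of its Laplacian. For Cayley graphs of $\F_2^r$, Gao, Marx-Kuo, McDonald and Yuen counted the Sylow-$2$ cyclic factors in the generic case, bounded their number in the non-generic case, and bounded the largest factor. For the hypercube $Q_n$ they found the largest $n-1$ factors exactly. We give short, self-contained proofs of all these results. The counts come from the fact that killing an element of square zero at most halves the dimension of an algebra. The hypercube formulae come from a basis in which the Laplace equation is solved by taking an average, so that no binomial sums or carries occur. The same calculation proves the conjectured formula for the $n$th factor.
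\end{abstract}
\tableofcontents

\section{Introduction and Notation}

The \emph{Laplacian} $L(G)$ of a finite connected loopless multigraph $G$ is its diagonal matrix of degrees minus its adjacency matrix. Over the integers it has cokernel $\Z\oplus K(G)$, where $K(G)$ is a finite abelian group called the \emph{sandpile group}. We list the invariant factors of $K(G)$ from the largest down as $c_1(G),c_2(G),\dots$, so that $c_{j+1}(G)\mid c_j(G)$ and $c_j(G)=1$ for large $j$. We write $v_2$ for the $2$-adic valuation and $[n]$ for $\{1,\dots,n\}$.

Let $M=(v_1,\dots,v_n)$ be a list of nonzero vectors spanning $\F_2^r$, with repetitions allowed. The Cayley graph $G(\F_2^r,M)$ has vertex set $\F_2^r$ and, for each $i$, an edge between each pair of vertices that differ by $v_i$. The standard basis of $\F_2^n$ gives the hypercube $Q_n$.

For these graphs the eigenvalues determine the odd part of $K(G)$ \cite{DJ}, and the difficulty is at the prime $2$. In 2003, Bai \cite{Bai} found the odd part of $K(Q_n)$ and counted its Sylow-$2$ cyclic factors. Chandler, Sin and Xiang \cite{CSX} later computed the cokernel of the adjacency matrix of $Q_n$, and Anzis and Prasad \cite{AP} bounded $c_1(Q_n)$. Iga et al.\ \cite{IKKY} recovered Bai's count using Adinkras and obtained partial results on the count for other Cayley graphs.

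Our purpose is to simplify the proofs of the next four theorems, which are due to Gao, Marx-Kuo, McDonald and Yuen \cite{GMMY}. Following them, call $M$ \emph{generic} if $v_1+\dots+v_n\neq0$, and let $d(M)$ be the number of Sylow-$2$ cyclic factors of $K(G(\F_2^r,M))$.

\begin{theorem}\label{generic}
If $M$ is generic, then $d(M)=2^{r-1}-1$.
\end{theorem}

\begin{theorem}\label{nongeneric}
If $M$ is not generic, then $d(M)\geq 2^{r-1}-1+2^{r-\lceil n/2\rceil}$. In particular, $d(M)\geq 2^{r-1}$.
\end{theorem}

The third theorem concerns the size of the factors.

\begin{theorem}\label{bound}
Let $G=G(\F_2^r,M)$, and let $\ell$ be the least common multiple of the nonzero eigenvalues of $L(G)$. Then $c_1(G)\mid 2^{r-2}\ell$, and $v_2(c_1(G))\leq\lfloor\log_2n\rfloor+r-1$.
\end{theorem}

The fourth gives exact values for the hypercube. It is stated in \cite{GMMY} in terms of valuations, but our proof treats all primes together. Put
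\[
m_t=t\,2^t,\qquad D_n=\lcm(m_1,\dots,m_{n-1}).
\]

\begin{theorem}\label{cube}
For $n\geq2$, we have $c_1(Q_n)=\lcm(D_n,\,n2^{n-1})$, and $c_j(Q_n)=D_n$ for $2\leq j\leq n-1$. In particular, for these $j$,
\[
v_2(c_1(Q_n))=\max\Big\{\max_{1\le x<n}\{v_2(x)+x\},\ v_2(n)+n-1\Big\},
\qquad
v_2(c_j(Q_n))=\max_{1\le x<n}\{v_2(x)+x\}.
\]
\end{theorem}

As a by-product we confirm the conjecture that closes Section~4 of \cite{GMMY}. Nothing else in the paper depends on this result.

\begin{theorem}\label{nth}
For $n\geq3$,
\[
v_2(c_n(Q_n))=\max\Big\{\max_{1\le x<n-1}\{v_2(x)+x\},\ v_2(n-1)+n-3\Big\}.
\]
\end{theorem}

\subsection{Background and Earlier Proofs}

As in \cite{BKR,GMMY}, we identify the free abelian group on the vertices with the group ring
\[
R=\Z[x_1,\dots,x_r]/(x_1^2-1,\dots,x_r^2-1),
\]
where the vertex $v$ corresponds to the monomial $x^v$. The Laplacian is then multiplication by
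\[
\Delta=\sum_{i=1}^n(1-x^{v_i}).
\]
Let $I$ be the kernel of the map $R\to\Z$ sending every $x_j$ to $1$. It is spanned by the elements $1-x^w$, and is generated as an ideal by the $x_j-1$. Since $\Delta\in I$ and $R/\Delta R$ has rank one,
\[
K(G)=I/\Delta R.
\]
We use two standard consequences of the structure theorem for finite abelian groups.

\begin{lemma}\label{groups}
Let $K$ be a finite abelian group with invariant factors $c_1,c_2,\dots$, and let $m\geq1$.
\begin{enumerate}
\item[(a)] If $mK$ is generated by $j-1$ elements, then $c_j\mid m$.
\item[(b)] If a subgroup of $K$ maps onto $(\Z/m\Z)^j$, then $m\mid c_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), the invariant factors of $mK$ are the numbers $c_i/\gcd(c_i,m)$. For (b), let $p^e$ be a prime power dividing $m$. Then $p^{e-1}\Syl_pK$ has $(\Z/p\Z)^j$ as a subquotient, so it needs at least $j$ generators. Hence $p^e\mid c_j$.
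\end{proof}

We now compare our arguments with the earlier ones. The proof of Theorem~\ref{cube} in \cite{GMMY} inverts $\Delta$ in its eigenbasis and transforms the resulting fractions into sums $\sum_i\binom qi/(p+i)$. It then finds their valuations by Kummer's theorem and a pairing of terms, and optimizes by a case analysis on binary digits. We replace all these steps by Lemma~\ref{average}. The focus on the elements $x_i-1$ and $x_i-x_j$ comes from \cite{AP,GMMY}. Our basis is dual to the monomial basis used for the adjacency matrix in \cite{CSX}, and the triangular formula \eqref{triangular} is essentially the transpose of theirs.

In \cite{GMMY}, Theorem~\ref{generic} is proved with standard monomials. Theorem~\ref{nongeneric} is proved by an inductive block elimination for the folded cube, followed by an induction on quotient graphs using minors. Our Lemma~\ref{half} is a ring-theoretic form of that quotient step, and it serves for both theorems. A factorization identity removes the need for the folded cube. The identity $\Delta^2\equiv0\pmod 2$ is familiar from quantum coding theory; see \cite{CDZ}, where the $2$-rank for folded cubes of even degree is also computed.

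For Theorem~\ref{bound} we claim no new idea: we condense the Fourier argument of \cite{AP,GMMY} into one identity.

\section{Counting the 2-Cyclic Factors}

Let $A=R/2R$, an $\F_2$-algebra of dimension $2^r$. Reducing $R/\Delta R\cong\Z\oplus K(G)$ modulo $2$ gives
\[
d(M)+1=\dim A/(\Delta).
\]
In $A$, any sum of an even number of monomials $x^v$ has square zero. In particular $\Delta^2=0$.

\begin{lemma}\label{half}
Let $C$ be a finite-dimensional commutative $\F_2$-algebra, and let $a_1,\dots,a_j\in C$ have square zero. Then $\dim C/(a_1,\dots,a_j)\geq2^{-j}\dim C$.
\end{lemma}

\begin{proof}
The image of multiplication by $a_1$ lies in its kernel, so $\dim a_1C\leq\frac12\dim C$. Now repeat in $C/(a_1)$.
\end{proof}

\subsection{The Generic Case}

\begin{proof}[Proof of Theorem~\ref{generic}]
Lemma~\ref{half} gives $\dim A/(\Delta)\geq2^{r-1}$. For the reverse inequality, we may assume that an odd number of the $v_i$ have last coordinate $1$. Setting $x_1=\dots=x_{r-1}=1$ then turns $\Delta$ into $1+x_r$. So the quotient of $A/(\Delta)$ by the $r-1$ square-zero elements $1+x_1,\dots,1+x_{r-1}$ is $\F_2$. By Lemma~\ref{half} again, $1\geq2^{-(r-1)}\dim A/(\Delta)$.
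\end{proof}

\subsection{The Non-generic Case}

We will compare $\Delta$ with the element
\[
q_k=s_1t_1+\dots+s_kt_k\quad\text{of}\quad B_k=\F_2[s_1,t_1,\dots,s_k,t_k]/(s_1^2,t_1^2,\dots,s_k^2,t_k^2).
\]
The next lemma is an instance of the K\"unneth formula, but it is as quick to check directly.

\begin{lemma}\label{model}
$\dim B_k/(q_k)=(4^k+2^k)/2$.
\end{lemma}

\begin{proof}
This dimension is the nullity $\nu_k$ of multiplication by $q_k$, and $\nu_0=1$. Write $B=B_{k-1}$ and $q=q_{k-1}$, and note that $q^2=0$. Multiplication by $q_k=q+s_kt_k$ preserves the three summands of
\[
B_k=s_kB\oplus t_kB\oplus(B+s_kt_kB).
\]
On each of the first two it acts as $q$. On the third it sends $f+s_kt_kg$ to $qf+s_kt_k(f+qg)$, which vanishes exactly when $f=qg$. Thus $\nu_k=2\nu_{k-1}+4^{k-1}$, and the formula follows by induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{nongeneric}]
Any three monomials $f,g,h$ in $A$ satisfy
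\[
(1+f)+(1+g)+(1+h)=(1+fgh)+(f+g)(1+fh).
\]
So we can merge three terms of $\Delta=\sum_i(1+x^{v_i})$ into one, at the cost of a product of two square-zero elements. Do this $k=\lceil n/2\rceil-1$ times, leaving one or two terms. Merging preserves the product of the monomials, which is $1$ because $\sum_i v_i=0$. The remaining terms are therefore $1+1$ or $(1+g)+(1+g)$, and they vanish. Hence
\[
\Delta=a_1b_1+\dots+a_kb_k\qquad\text{with }a_i^2=b_i^2=0.
\]
It follows that $A/(\Delta)$ is the quotient of $A\otimes_{\F_2}\big(B_k/(q_k)\big)$ by the $2k$ square-zero elements $s_i-a_i$ and $t_i-b_i$. Lemmas~\ref{half} and~\ref{model} give
\[
d(M)+1\geq 4^{-k}\cdot2^r\cdot\frac{4^k+2^k}{2}=2^{r-1}+2^{r-\lceil n/2\rceil}.\qedhere
\]
\end{proof}

\section{A Bound on the Largest Cyclic Factor}

For $u\in\F_2^r$ put $f_u=\sum_v(-1)^{u\cdot v}x^v$. Then $x^wf_u=(-1)^{u\cdot w}f_u$ and $\sum_uf_u=2^r$. Thus the $f_u$ form an eigenbasis for $\Delta$ over $\Q$, with eigenvalues $\lambda_u=2\,\#\{i:u\cdot v_i=1\}$. We have $\lambda_0=0$, and $2\leq\lambda_u\leq2n$ for $u\neq0$.

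\begin{proof}[Proof of Theorem~\ref{bound}]
Multiplying $\sum_uf_u=2^r$ by $1-x^w$ gives $\sum_{u\cdot w=1}f_u=2^{r-1}(1-x^w)$. Each $(f_u+f_0)/2$ lies in $R$, so
\[
2^{r-2}\ell\,(1-x^w)=\Delta\sum_{u\cdot w=1}\frac{\ell}{\lambda_u}\cdot\frac{f_u+f_0}{2}\ \in\ \Delta R.
\]
The elements $1-x^w$ span $I$, so the integer $2^{r-2}\ell$ annihilates $K(G)$. Finally, $v_2(\ell)=\max_{u\neq0}v_2(\lambda_u)\leq\lfloor\log_2n\rfloor+1$.
\end{proof}

\section{The Top Cyclic Factors of the Hypercube}

Let $K=K(Q_n)$ with $n\geq2$, and abbreviate $c_j(Q_n)$ to $c_j$. Put $y_i=x_i-1$ and $y_S=\prod_{i\in S}y_i$. The $y_S$ with $S\subseteq[n]$ form a $\Z$-basis of $R$, and those with $S\neq\emptyset$ form a basis of $I$. Since $y_i^2=-2y_i$ and $\Delta=-\sum_iy_i$,
\begin{equation}\label{triangular}
\Delta y_S=2|S|\,y_S-\sum_{j\notin S}y_{S\cup\{j\}}.
\end{equation}
For integers $a_1,\dots,a_n$ we write $a(S)=\sum_{i\in S}a_i$.

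\subsection{The Largest \texorpdfstring{$n-1$}{n-1} Factors}

\begin{lemma}\label{average}
We have $\sum_ia_iy_i=0$ in $K$ if and only if there is an integer $c$ such that
\[
m_{|S|}\ \big|\ a(S)+c|S|\qquad\text{for all nonempty }S\subseteq[n].
\]
\end{lemma}

\begin{proof}
Write an element of $\Q\otimes R$ as $z=\sum_S2^{-|S|}\varphi(S)y_S$. By \eqref{triangular}, the coefficient of $y_S$ in $\Delta z$ is
\begin{equation}\label{coefficient}
2^{1-|S|}\sum_{j\in S}\big(\varphi(S)-\varphi(S\setminus\{j\})\big).
\end{equation}
Put $c=\varphi(\emptyset)$. The equation $\Delta z=\sum_ia_iy_i$ says that $\varphi(\{i\})=c+a_i$ for each $i$, and that for $|S|\geq2$ the value $\varphi(S)$ is the average of the values $\varphi(S\setminus\{j\})$. By induction on $|S|$, this means
\[
\varphi(S)=c+\frac{a(S)}{|S|}\qquad(S\neq\emptyset).
\]
Such a solution $z$ lies in $R$ exactly when $c\in\Z$ and $\varphi(S)\in2^{|S|}\Z$ for all nonempty $S$.
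\end{proof}

This gives all the relations among $y_1,\dots,y_{n-1}$.

\begin{proposition}\label{relations}
We have $\sum_{i<n}a_iy_i=0$ in $K$ if and only if $D_n$ divides every $a_i$ and $n2^{n-1}$ divides $\sum_{i<n}a_i$.
\end{proposition}

\begin{proof}
Apply Lemma~\ref{average} with $a_n=0$. For $i<n$ and $1\leq t<n$, choose a set $T$ of size $t-1$ avoiding $i$ and $n$. Subtracting the conditions for $T\cup\{i\}$ and $T\cup\{n\}$ gives $m_t\mid a_i$. So it is necessary that $D_n$ divide every $a_i$.

Assume that it does. The conditions for $|S|=t<n$ then reduce to $2^t\mid c$, and together they say that $c=2^{n-1}c'$ with $c'\in\Z$. The remaining condition is $n2^n\mid a([n])+n2^{n-1}c'$. It holds for some $c'$ exactly when $n2^{n-1}\mid a([n])$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{cube}]
The $y_i$ generate $K$ as an $R$-module, and by symmetry they all have the same additive order. So the exponent $c_1$ of $K$ is the order of $y_1$, which is $\lcm(D_n,n2^{n-1})$ by Proposition~\ref{relations}.

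Lemma~\ref{average} with $c=0$ shows that $D_ny_i=D_ny_j$ in $K$ for all $i,j$. Hence
\[
D_ny_S=D_ny_1^{|S|}=(-2)^{|S|-1}D_ny_1\qquad(S\neq\emptyset).
\]
Thus $D_nK$ is cyclic, and $c_2\mid D_n$ by Lemma~\ref{groups}(a). On the other hand, by Proposition~\ref{relations} the subgroup generated by $y_1,\dots,y_{n-1}$ maps onto $(\Z/D_n\Z)^{n-1}$. So $D_n\mid c_{n-1}$ by Lemma~\ref{groups}(b). Therefore $c_j=D_n$ for $2\le j\le n-1$.
\end{proof}

\begin{example}
For $n=5$ we have $D_5=\lcm(2,8,24,64)=192$. The four largest invariant factors of $K(Q_5)$ are thus $960,192,192,192$, in agreement with the summand $(\Z/64\Z)^4$ in Bai's table \cite{Bai}. For $n=2^k$ we get $v_2(c_1)=n+k-1$, so the valuation bound in Theorem~\ref{bound} is attained.
\end{example}

\subsection{The \texorpdfstring{$n$}{n}th Factor}

The proofs of Theorems~\ref{generic}--\ref{cube} are now complete. To go one factor further, let $n\geq3$ and allow one quadratic term. Define $\psi(S)=1/\binom{|S|}{2}$ if $\{1,2\}\subseteq S$, and $\psi(S)=0$ otherwise. By \eqref{coefficient}, the choice $\varphi=\psi$ solves $\Delta z=y_1y_2$. Adding $C\psi$ to the solution in Lemma~\ref{average}, for an integer $C$, gives the following criterion. We have $Cy_1y_2+\sum_ia_iy_i=0$ in $K$ if and only if, for some $c\in\Z$, every set $S$ of size $t\geq1$ satisfies
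\begin{equation}\label{quadratic}
m_t\Z\ \ni\ a(S)+ct+
\begin{cases}
2C/(t-1)&\text{if }\{1,2\}\subseteq S,\\
0&\text{otherwise.}
\end{cases}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{nth}]
Put $E=\lcm(D_{n-1},(n-1)2^{n-3})$ and $e=v_2(E)$. We must show that $v_2(c_n)=e$. If $n$ is even, then $2^{n-1}\mid m_{n-2}$ and $n-1$ is odd, so
\begin{equation}\label{even}
e=v_2(D_{n-1})=v_2(D_n)\qquad(n\text{ even}).
\end{equation}

\emph{Upper bound.} For even $n$, use \eqref{even} and $c_n\mid c_{n-1}=D_n$. For odd $n$, take
\[
C=(n-2)E,\qquad a_1=a_2=-2E,\qquad a_3=\dots=a_n=0,\qquad c=2E/(n-1).
\]
The expression in \eqref{quadratic} is zero for $t=n-1$ and $t=n$. For $t\leq n-2$ each of its terms lies in $m_t\Z$. Indeed, $m_t\mid E$ and $2^{n-2}\mid c$, and for $t\geq2$ the number $t(t-1)2^{t-1}$ divides $\lcm(m_{t-1},m_t)$ and hence $E$. By symmetry we conclude that
\[
(n-2)Ey_iy_j=2E(y_i+y_j)\quad\text{in }K\qquad(i\neq j).
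\]
Pass to $\Syl_2K$, viewed as a quotient of $K$, where $n-2$ is invertible. There the span of the $Ey_i$ is closed under multiplication by each $y_j$, so it equals $E\Syl_2K$. As $\sum_iy_i=0$, this group is generated by $n-1$ elements. Lemma~\ref{groups}(a) gives $v_2(c_n)\leq e$.

\emph{Lower bound.} Suppose that \eqref{quadratic} holds with $a_n=0$. We show that $2^e$ divides $C$ and every $a_i$. The subgroup generated by $y_1y_2,y_1,\dots,y_{n-1}$ then maps onto $(\Z/2^e\Z)^n$, and Lemma~\ref{groups}(b) finishes the proof.

For $i<n$ and $t\leq n-2$, compare $T\cup\{i\}$ with $T\cup\{n\}$ as in Proposition~\ref{relations}, choosing $T$ to avoid also an element of $\{1,2\}\setminus\{i\}$. This gives $D_{n-1}\mid a_i$. The set $\{3,\dots,n\}$ now gives $2^{n-2}\mid c$. Hence the sets containing $\{1,2\}$ of sizes $2\leq t\leq n-2$ give $2C/(t-1)\in m_t\Z$, and the set $[n]$ gives $2C/(n-1)\in2^{n-2}\Z$. Therefore
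\begin{equation}\label{divisors}
m_1,\dots,m_{n-3}\ \text{ and }\ (n-1)2^{n-3}\ \text{ divide }C.
\end{equation}
Finally, comparing $[n]\setminus\{i\}$ with $[n]\setminus\{n\}$ gives
\begin{equation}\label{top}
a_i+\frac{2C}{n-2}\in m_{n-1}\Z\quad(i=1,2),\qquad a_i\in m_{n-1}\Z\quad(i\geq3).
\end{equation}

If $n$ is odd, then $v_2(m_{n-2})=n-2\leq v_2((n-1)2^{n-3})$, so $2^e\mid C$ by \eqref{divisors}. By \eqref{top}, each $a_i$ has valuation at least $v_2((n-1)2^{n-3})$. Together with $D_{n-1}\mid a_i$, this gives $2^e\mid a_i$.

If $n$ is even, then $2^e\mid a_i$ by \eqref{even}. Also $2^{n-1}\mid a_1$, so \eqref{top} gives $2C/(n-2)\in2^{n-1}\Z$, that is, $m_{n-2}\mid C$. With \eqref{divisors} this gives $D_{n-1}\mid C$, and so $2^e\mid C$.
\end{proof}

\section{Conclusion and Remaining Questions}

The largest $n-1$ invariant factors of $K(Q_n)$ are determined by the relations among the linear elements $y_i$, and one quadratic element is enough for the $2$-part of the $n$th. The recursion \eqref{coefficient} applies to a right-hand side of any degree, so it is natural to ask whether elements of higher degree lead to equally simple formulae for the later factors. We have not determined the whole of $\Syl_2K(Q_n)$, and we do not address the conjectures in Section~5 of \cite{GMMY}.

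\end{document}
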